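# First-Order Stable Model Semantics and the Optimality of Level Rankings

Claude

*Autonomous unpublished manuscript*

## Abstract

Loop formulas characterize the finite stable models of a program in its own signature, but in general infinitely many of them are needed. For a nondisjunctive program, one sentence suffices if auxiliary predicates record the order in which atoms are derived. We prove, without complexity-theoretic assumptions, that the cost of this record is unavoidable. Nondisjunctive programs with quantifiers whose intensional predicates have arity $k$ can be translated into first-order logic using auxiliary predicates of arity $k+1$. Arity $k$ is insufficient, even for a one-rule program and with arbitrary built-in relations. For ground programs with nested bodies and $n$ intensional atoms, translations of polynomial size and bounded depth need $\Theta(n\log n)$ new atoms in the worst case. Clausal translations of polynomial size need $\omega(n)$ new atoms already for the usual reachability program. For disjunctive programs, no bound on the auxiliary arity suffices, even when all intensional predicates are unary.

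## 1. Introduction

There are two established ways of expressing the stable model semantics in classical logic. The first keeps the signature of the program and adds loop formulas (Lin & Zhao, 2004). Chen, Lin, Wang, and Zhang (2006) lifted these formulas to programs with variables, and Lee and Meng (2011) to arbitrary sentences and to programs with explicit quantifiers. On finite structures the resulting characterization is always exact, but it can be reduced to a single sentence only in special cases. In the ground case, Lifschitz and Razborov (2006) showed that translations without new atoms must have superpolynomial size unless $\mathrm{P}\subseteq\mathrm{NC}^1/\mathrm{poly}$.

The second way extends the signature. Each true atom receives a rank and must be supported by atoms of smaller rank (Ben-Eliyahu & Dechter, 1994; Janhunen, 2004; Niemelä, 2008). For $n$ atoms, such a *level ranking* takes about $n\log n$ bits. Its first-order counterpart is the ordered completion of Asuncion, Lin, Zhang, and Zhou (2012), whose auxiliary predicates have higher arity than the predicates being defined. Zhang and Zhang (2017) single out this arity as the main cost to be minimized.

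It is not evident that these costs are necessary. Instability has an $n$-bit certificate, namely a set of atoms whose loop formula is violated. One may hope that stability also has an $O(n)$-bit certificate, perhaps unrelated to ranks, that a classical formula can check. We show that for first-order sentences, and more generally for circuits of bounded depth and polynomial size, it does not. For instance, let $\Pi_k$ be the program

$$
p(\mathbf x)\leftarrow \mathit{Head}(\mathbf r,\mathbf x)\wedge\forall\mathbf s\Big(\neg \mathit{Conj}(\mathbf r,\mathbf s)\vee\exists\mathbf t\big(\mathit{Disj}(\mathbf s,\mathbf t)\wedge\forall\mathbf y(\neg \mathit{In}(\mathbf t,\mathbf y)\vee p(\mathbf y))\big)\Big), \tag{1}
$$

where only $p$ is intensional, $\mathbf x,\mathbf y$ have length $k$, and $\mathbf r,\mathbf s,\mathbf t$ have length $6k$. This is an interpreter for ground rules: it derives the head of a rule when each conjunct of the body has a disjunct all of whose atoms have been derived. Our results are the following.

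- The finite stable models of $\Pi_k$ cannot be defined in first-order logic with $k$-ary auxiliary predicates. Arity $k+1$ suffices for every nondisjunctive program with $k$-ary intensional predicates (Theorem 1).
- For ground programs with nested bodies, the $n\log n$ new atoms of a level ranking are optimal up to a constant factor, among translations of polynomial size and any fixed depth (Theorem 2).
- Reachability in $n$-vertex graphs has no polynomial-size clausal translation with $O(n)$ new atoms (Theorem 3).
- Disjunctive programs with unary intensional predicates require auxiliary predicates of unbounded arity (Theorem 4).

The translations need not be modular or computable. The parameter $n$ counts intensional atoms only. The hard programs also have many extensional atoms, so our bounds are not superlinear in the total size of a program.

The main obstacle is monotonicity. A program changes each atom only once, and a rule that has become applicable remains so. This suggests that a program with $n$ atoms can do only $O(n)$ bits of work. We show how to make it carry out $\Omega(n\log n)$ bits of independent computations, stored entirely in the order of derivation. We then choose computations whose certificates cannot be shortened.

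Section 2 recalls the semantics, and Section 3 states the main theorems. Section 4 describes the hard computations, and Section 5 embeds them in programs. Section 6 treats disjunction, and Section 7 discusses earlier work. The two longer proofs are in Appendix A.

## 2. Review of Programs with Quantifiers

Signatures are finite and consist of predicate constants. Equality is available, and all interpretations are finite. We write $[n]$ for $\{1,\dots,n\}$ and take logarithms to base 2.

Following Ferraris, Lee, and Lifschitz (2011), the *stable models* of a sentence $F$ with intensional predicates $\mathbf p$ are the models of

$$F\wedge\neg\exists\mathbf u\,(\mathbf u<\mathbf p\wedge F^*(\mathbf u)).$$

Here $\mathbf u<\mathbf p$ expresses componentwise inclusion, strict in at least one component. The operation $*$ replaces $\mathbf p$ by $\mathbf u$ in atomic formulas, commutes with $\wedge,\vee,\forall,\exists$, and turns $G\to H$ into $(G^*\to H^*)\wedge(G\to H)$. The formula $\neg G$ abbreviates $G\to\bot$. Predicates outside $\mathbf p$ are *extensional*.

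A formula is *negative* if all its predicate occurrences lie in antecedents of implications. A *program with quantifiers* (Lee & Meng, 2011, Section 6) is a finite set of rules $H\leftarrow G$ such that implications occur in $G$ and $H$ only within negative subformulas. It is identified with the conjunction of the universal closures of its rules. It is *nondisjunctive* if each head is an intensional atom or $\bot$.

Let $I$ be a model of such a program, and let $P$ be the set of intensional ground atoms, over the universe of $I$, that are true in $I$. To evaluate a head or a body *in a subset $Z$ of $P$*, we evaluate the intensional atoms outside negative subformulas according to $Z$, and everything else according to $I$. This evaluation is monotone in $Z$. We call $Z$ *closed* if every rule instance whose body holds in $Z$ has a head that holds in $Z$.

For a negative formula $N$ and $\mathbf u\le\mathbf p$, the formulas $N^*(\mathbf u)$ and $N$ are equivalent (Lee & Meng, 2011, Proposition 5 and Lemma 5). The definition of stability therefore reads as follows.

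**Fact 1** *The model $I$ is stable iff no proper subset of $P$ is closed.*

For nonempty $Y\subseteq P$, the loop formula of $Y$ holds in $I$ exactly when $P\setminus Y$ is not closed. Level rankings rest on a second familiar fact.

**Fact 2** *A model $I$ of a nondisjunctive program is stable iff the atoms of $P$ can be ranked so that each $a\in P$ is the head of a rule instance whose body holds in the set of atoms ranked below $a$. At most $|P|$ ranks are needed.*

Indeed, if $I$ is stable, iterating the rules from the empty set reaches a closed set, which must be $P$. The stages of this iteration serve as ranks. Conversely, given a ranking, induction on the rank shows that every closed set contains $P$.

## 3. Translations with Auxiliary Symbols

### 3.1 First-Order Translations

A *translation of arity $r$* of a program is a first-order sentence $\varphi$, in the signature of the program extended by auxiliary predicates of arity at most $r$, such that a finite interpretation is stable iff it can be expanded to a model of $\varphi$.

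A translation *with built-in relations* may use further predicates, of any arity, that have an arbitrary fixed interpretation on each universe $[\nu]$. It is required to be correct only on these universes.

**Theorem 1** *Let $k\ge1$.*

*(a) Every nondisjunctive program with quantifiers whose intensional predicates have arity at most $k$ has a translation of arity $k+1$.*

*(b) The program $\Pi_k$ has no translation of arity $k$, even with built-in relations.*

Part (a) is a routine variant of the known translations. Part (b) is proved in Section 5.

**Proof of (a).** Put $j=k+|\mathbf p|$. On a universe of size $\nu\ge2$ there are at most $|\mathbf p|\nu^k\le\nu^j$ intensional ground atoms, so $j$-tuples can serve as ranks. Introduce a binary predicate for a linear order. For each intensional predicate, introduce $j$ predicates of arity at most $k+1$ for the graphs of the coordinates of its rank function. With ranks compared lexicographically, the condition of Fact 2 is first-order, and we conjoin it with the program. The finitely many one-element stable models, up to isomorphism, are described separately. □

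### 3.2 Translations of Ground Programs

By a *ground program* we mean a propositional nondisjunctive program whose bodies are conjunctions of disjunctions of conjunctions of literals. These are programs with nested expressions (Lifschitz, Tang, & Turner, 1999) of bounded nesting depth. The *size* of a program is its number of symbols.

*Circuits* have negations and $\wedge$- and $\vee$-gates of unbounded fan-in. Depth counts $\wedge$- and $\vee$-gates along a path, and size counts these gates and the inputs. A *translation* of a ground program is a circuit over its atoms and some *new atoms* whose satisfying assignments, restricted to the atoms of the program, are exactly the stable models.

**Theorem 2** *(a) Ground programs with $n$ intensional atoms have translations of constant depth and polynomial size with $n\lceil\log n\rceil$ new atoms.*

*(b) For all positive integers $d,c$ there is $\delta>0$ such that the following holds for all sufficiently large $n$ and all integers $w$ with $\log n\le w\le\sqrt n$. There is a ground program with at most $n$ intensional atoms and size at most $2^{5w}$, every translation of which of depth at most $d$ and size at most $2^{cw}$ has at least $\delta n\log w$ new atoms.*

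Part (a) follows from Fact 2 by writing ranks in binary, as Janhunen (2004) does. Part (b) is proved in Section 5. With $w=\lfloor\sqrt n\rfloor$, it gives the matching bound $\Omega(n\log n)$ for translations of size polynomial in the size of the program. With $w=\lceil\log n\rceil$, it gives $\Omega(n\log\log n)$ for programs whose own size is polynomial in $n$.

### 3.3 Clausal Translations of Normal Programs

When the target is a set of clauses, a superlinear bound holds without nested bodies. Let $\mathit{Reach}_n$ be the program

$$r_1,\qquad r_v\leftarrow r_u,\ e_{uv}\qquad(u,v\in[n],\ u\ne v),$$

in which the atoms $e_{uv}$ are extensional.

**Theorem 3** *For every positive integer $c$, translations of $\mathit{Reach}_n$ into conjunctive normal form with at most $n^c$ clauses require $\omega(n)$ new atoms.*

The length of the clauses is not restricted. The proof, in Section A.2, is independent of the other lower bounds.

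## 4. Computations Whose Certificates Cannot Be Shortened

In this section a *variable* has a finite nonempty range of values, and a *test* is a condition $[v=\alpha]$ on one variable. Probabilities refer to independent, uniformly distributed values.

A *chain* $g$ of *length* $h$ consists of disjoint sets of variables $V_1=\{v_1\},V_2,\dots,V_h$ and a function $\mathit{next}$. For $v\in V_i$ and a value $\alpha$ of $v$, we require $\mathit{next}(v,\alpha)\in V_{i+1}$, where $V_{h+1}=\{0,1\}$. An assignment $x$ determines the *run*

$$v_1,\quad v_2=\mathit{next}(v_1,x(v_1)),\quad\dots,\quad v_{h+1}=\mathit{next}(v_h,x(v_h)),$$

and we put $g(x)=v_{h+1}$. The chain has *word size $w$* if it has at most $2^w$ variables, each with at most $2^w$ values. By $g^m$ we denote the conjunction of $m$ copies of $g$ on disjoint sets of variables. In particular, $g^0$ is identically true.

**Example 1** *Let $v_1$ range over $[B]$, and let $V_2$ consist of bits $z_1,\dots,z_B$. Put $\mathit{next}(v_1,i)=z_i$ and $\mathit{next}(z_i,\alpha)=\alpha$. This chain returns the bit to which $v_1$ points.*

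A *verifier* for a Boolean function $f$ is a circuit whose inputs are tests, constants and *witness bits*, such that $f(x)=1$ iff the circuit accepts $x$ for some values of the witness bits. One can verify $g^m$ with $hmw$ witness bits by guessing all the runs. For suitable chains this is optimal up to a constant factor.

**Proposition 1** *For all positive integers $d,c$ there are $h$, $w_0$ and $\varepsilon>0$ with the following property. For every integer $w\ge w_0$ there is a chain $g$ of length $h$ and word size $w$ such that, for every $m\ge w_0$, every verifier for $g^m$ of depth at most $d$ and size at most $2^{cw}$ has at least $\varepsilon mw$ witness bits.*

The chain is obtained by iterating Example 1. The proof is in Section A.1.

## 5. Storing Computations in the Order of Derivation

Consider ground programs whose extensional atoms are tests, and which contain neither constraints nor negated intensional atoms. We call them *positive*. An assignment $x$ determines a model of a positive program in which all intensional atoms are true and tests are evaluated in $x$. The program *computes* $f$ if this model is stable exactly when $f(x)=1$.

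### 5.1 Reusing Atoms

As two atoms $a_0,a_1$ are derived, first $a_0\vee a_1$ becomes true, and later $a_0\wedge a_1$. These two formulas can play the roles of two atoms of other programs. In the meantime, the pair also holds one bit, namely which of its atoms came first.

The difficulty is that, once both atoms are true, rules that read this bit fire for both values. We make this harmless by completing the pairs in the reverse of the order in which their bits were computed.

**Lemma 1** *Let $g$ be a chain of length $h$ and word size $w$, and let $\mu\ge1$. From a positive program with $\mu w$ intensional atoms that computes $g^m$, one can construct a positive program with $2h\mu w$ intensional atoms that computes $g^{2hm+\mu}$.*

Thus $\mu$ additional copies of $g$ are evaluated with no more atoms than $2h$ disjoint copies of the given program would use.

**Proof.** Identify the intensional atoms of the given program with $P=[\mu]\times[w]$. Take $2h$ copies $\Gamma_1,\dots,\Gamma_h,\Delta_1,\dots,\Delta_h$ of the program, all with intensional atoms $P$ but with disjoint variables. Take also $\mu$ additional copies of $g$, and write $v^\kappa$ for the variable $v$ of copy $\kappa$.

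The new intensional atoms are $\langle i,a,\beta\rangle$ for $i\in[h]$, $a\in P$ and $\beta\in\{0,1\}$. Those with first component $i$ form *block $i$*. For a body $G$, obtain $G_i^\vee$ and $G_i^\wedge$ by replacing each $a\in P$ with

$$\langle i,a,0\rangle\vee\langle i,a,1\rangle\qquad\text{and}\qquad\langle i,a,0\rangle\wedge\langle i,a,1\rangle,$$

respectively. Within each $V_i$, give the elements $v$ distinct codes $\mathit{code}(v)\in\{0,1\}^w$. For $a=(\kappa,b)$, let $\mathit{Next}(i,a,\beta)$ be the conjunction of the clauses

$$\neg[v^\kappa=\alpha]\ \vee\bigvee_{b'\in[w]}\big\langle i-1,(\kappa,b'),1-\mathit{code}(v)_{b'}\big\rangle \tag{2}$$

over all $v\in V_i$ and $\alpha$ such that $\mathit{code}(\mathit{next}(v,\alpha))_b\ne\beta$. For $i=1$ the large disjunction is omitted. Let

$$\mathit{Done}=\bigwedge_{i,a}\big(\langle i,a,0\rangle\vee\langle i,a,1\rangle\big)\wedge\bigwedge_{\kappa,b}\big\langle h,(\kappa,b),\mathit{code}(1)_b\big\rangle,$$

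and let $\mathit{Later}_i$ be the conjunction of all atoms in the blocks after $i$. For all $i$ and $\beta$, the new program contains

$$\langle i,a,\beta\rangle\leftarrow G_i^\vee\wedge \mathit{Next}(i,a,\beta)\qquad\text{for each rule }a\leftarrow G\text{ of }\Gamma_i, \tag{3}$$

$$\langle i,a,\beta\rangle\leftarrow G_i^\wedge\wedge \mathit{Done}\wedge \mathit{Later}_i\qquad\text{for each rule }a\leftarrow G\text{ of }\Delta_i. \tag{4}$$

Rewriting each conjunct in disjunctive normal form gives the required syntax without changing the closed sets.

Fix an assignment. For $a=(\kappa,b)$, let $\beta(i,a)$ be bit $b$ of the code of the $(i+1)$-st element of the run of copy $\kappa$. Let $W$ be the set of all atoms $\langle i,a,\beta(i,a)\rangle$. In $W$, the large disjunction in (2) holds iff $v$ is not on that run. Hence

$$\mathit{Next}(i,a,\beta)\text{ holds in }W\quad\text{iff}\quad\beta=\beta(i,a). \tag{5}$$

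Note that $\mathit{Next}(i,a,\beta)$ is monotone and that its intensional atoms all lie in block $i-1$.

Assume first that all $2hm+\mu$ copies of $g$ return 1, and let $Z$ be closed. We show by induction on $i$ that $Z$ contains the part of $W$ in block $i$. By the induction hypothesis and (5), each formula $\mathit{Next}(i,a,\beta(i,a))$ holds in $Z$. By (3), the set $\{a:\langle i,a,\beta(i,a)\rangle\in Z\}$ is then closed for $\Gamma_i$, and so it equals $P$.

Thus $W\subseteq Z$, and $\mathit{Done}$ holds in $Z$. Now let $i$ decrease from $h$ to 1. If $Z$ contains all blocks after $i$, then by (4) the set $\{a:\langle i,a,0\rangle,\langle i,a,1\rangle\in Z\}$ is closed for $\Delta_i$. So $Z$ contains block $i$ as well. Consequently $Z$ contains every atom, and the model is stable.

Assume next that some copy returns 0. We exhibit a closed proper subset in each case.

- *The copy is one of the additional ones.* Take $W$. It falsifies $\mathit{Done}$, and it is closed under (3) by (5).
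- *The copy belongs to $\Gamma_i$.* Let $Y\subsetneq P$ be closed for $\Gamma_i$. Remove from $W$ the atoms of block $i$ with $a\notin Y$. Then $\mathit{Done}$ is false. Rules (3) derive only members of $W$, and in block $i$ only members with $a\in Y$.
- *The copy belongs to $\Delta_i$.* Let $Y\subsetneq P$ be closed for $\Delta_i$. Add to $W$ all blocks after $i$ and all atoms $\langle i,a,\beta\rangle$ with $a\in Y$. Only rules with heads in blocks $j\le i$ need checking. For rules (3), the blocks before $i$ still agree with $W$, so only members of $W$ are derived. For rules (4) with $j<i$, $\mathit{Later}_j$ is false. For rules (4) with $j=i$, the formula $G_i^\wedge$ holds iff $G$ holds in $Y$, in which case $a\in Y$.

By Fact 1, the model is not stable. □

**Proposition 2** *Fix $h$. Let $n$ be sufficiently large, let $w$ be an integer with $\log n\le w\le\sqrt n$, and let $g$ be a chain of length $h$ and word size $w$. Some positive program with at most $n$ intensional atoms and size at most $2^{5w}$ computes $g^m$, where*

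$$m\ \ge\ \frac{n\log w}{8hw\log(2h)}.$$

**Proof.** Put $\lambda=\lfloor\log w/\log(2h)\rfloor$ and $\mu=\lfloor n/(w(2h)^\lambda)\rfloor$. Then $\mu\ge1$, because $(2h)^\lambda\le w$ and $w^2\le n$. Start with $\mu w$ facts, which compute $g^0$, and apply Lemma 1 $\lambda$ times.

By induction, after $j$ applications there are $n_j=(2h)^j\mu w$ intensional atoms, $2^jn_j$ rules, and $jn_j/(2hw)$ copies of $g$. We have $n/2\le n_\lambda\le n$, and $\lambda\ge\log w/(2\log(2h))$ for large $n$. This gives the bound on $m$.

To bound the size, postpone the conversion into disjunctive normal form until the end. Each application adds to a body at most $\max(2^{2w},2n)=2^{2w}$ clauses of at most $w+1$ literals. Later applications replace each intensional atom of such a clause with a monotone formula in at most $2^\lambda\le w$ atoms. That formula has a monotone disjunctive normal form with at most $2^w$ terms. Thus there are at most $wn$ rules, each with at most $w2^{2w}$ conjuncts of size $O(w^22^w)$. The total size is $O(w^42^{4w})$, which is at most $2^{5w}$ for large $n$. □

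### 5.2 Lower Bounds for Translations

**Proof of Theorem 2(b).** Take $h,\varepsilon,g$ from Proposition 1, and take the program from Proposition 2. Both $w$ and $m$ exceed $w_0$ when $n$ is large. In a translation of this program, set all intensional atoms to true. The result is a verifier for $g^m$ whose witness bits are the new atoms. Their number is therefore at least

$$\varepsilon mw\ \ge\ \frac{\varepsilon}{8h\log(2h)}\,n\log w.\qquad\square$$

**Proof of Theorem 1(b).** Suppose that $\varphi$ is a translation of $\Pi_k$ of arity $k$ with built-in relations. For large $\nu$, put $n=\nu^k$ and $w=\lceil\log n\rceil$. Then $2^{5w}\le\nu^{6k}$.

Let $\Gamma$ be any positive program with at most $n$ intensional atoms and size at most $2^{5w}$. Name its intensional atoms by $k$-tuples over $[\nu]$. Name its rules, and the occurrences of conjuncts and disjuncts in their bodies, by $6k$-tuples. For an assignment $x$, define an interpretation $I_x$ with universe $[\nu]$ as follows.

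- $p$ holds exactly of the names of intensional atoms.
- $\mathit{Head}$ relates each rule to its head, and $\mathit{Conj}$ relates it to the conjuncts of its body.
- $\mathit{Disj}$ relates each conjunct to those of its disjuncts whose extensional literals are true in $x$.
- $\mathit{In}$ relates each disjunct to its intensional atoms.

Then $I_x$ is a model of $\Pi_k$, and its closed sets correspond to the closed sets of $\Gamma$ under $x$. So $I_x$ is stable iff the function computed by $\Gamma$ is 1 at $x$.

Expand the quantifiers of $\varphi$ over $[\nu]$. Each atom of $I_x$ is a constant or a conjunction of possibly negated tests, and each built-in atom is a constant. We obtain a verifier for the function computed by $\Gamma$, whose witness bits are the $O(n)$ auxiliary ground atoms. It has depth at most $d$ and size at most $2^{cw}$, where $d,c$ depend only on $\varphi$.

Apply Proposition 1 to these $d,c$, and let $\Gamma$ be the program from Proposition 2. The verifier must have $\Omega(n\log\log n)$ witness bits, which is a contradiction for large $\nu$. □

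## 6. Extension to Disjunctive Programs

With disjunction, the arity of the intensional predicates no longer bounds the arity of a translation.

**Theorem 4** *For every $r\ge1$ there is a disjunctive program, without negation or explicit quantifiers and with only unary intensional predicates, that has no translation of arity $r$, even with built-in relations.*

**Proof.** We use the standard saturation technique. The intensional predicates are $q$ and $s_j,t_j$ for $j\in[r]$. The rules are

$$
\begin{array}{rcl}
t_j(x)&\leftarrow&\mathit{First}(x)\\
s_j(x)\vee t_j(y)&\leftarrow&t_j(x),\ \mathit{Succ}(x,y)\\
s_j(x)&\leftarrow&t_j(x),\ \mathit{Last}(x)\\
q(y)&\leftarrow&\mathit{Start}(y)\\
q(z)&\leftarrow&s_1(x_1),\dots,s_r(x_r),\ q(y),\ \mathit{Step}(x_1,\dots,x_r,y,z)\\
o(x)&\leftarrow&q(y),\ \mathit{Yes}(y),
\end{array}
$$

where the last rule is included for every intensional predicate $o$.

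Let $w=\lfloor\log\nu\rfloor-1$, and let $g$ be a chain of word size $w$. Name its variables and its two outputs by distinct elements of $[\nu]$. Take $m=\nu^r$ copies of $g$, indexed by $[\nu]^r$. Let $\mathit{First},\mathit{Succ},\mathit{Last}$ describe the order of $[\nu]$, and let $\mathit{Start}$ and $\mathit{Yes}$ mark $v_1$ and the output 1. Let $\mathit{Step}(\mathbf a,y,z)$ say that $\mathit{next}$ sends $y$ to $z$ under the assignment to copy $\mathbf a$. Make all intensional atoms true.

Every closed set contains some atom $s_j(a_j)$ for each $j$. If copy $\mathbf a$ returns 1, the last three rules then force the set to contain everything. Conversely, suppose that some copy $\mathbf a$ returns 0. Then the atoms $s_j(a_j)$, the atoms $t_j(x)$ with $x\le a_j$, and the atoms $q(y)$ with $y$ on the run of that copy form a closed proper subset. So the model is stable iff $g^m$ is true.

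As in the preceding proof, a translation of arity $r$ gives a verifier for $g^m$ with $O(\nu^r)$ witness bits, with constants $d,c$ depending only on the translation. For the chain of Proposition 1, $\Omega(\nu^r\log\nu)$ bits are needed. □

## 7. Related Work

First-order definability of stable models without auxiliary predicates has been studied through sufficient conditions (Lee & Meng, 2011; Chen, Lin, Zhang, & Zhou, 2011). For normal programs on arbitrary structures, Zhou and Zhang (2017) characterize it by boundedness. Asuncion et al. (2012) show that auxiliary predicates suffice for normal programs on finite structures and cannot always be omitted.

The closest earlier arity bound is due to Zhang and Zhang (2017). For each $k>1$, they give a disjunctive program with intensional arities below $k$ that has no translation into a normal program with auxiliary arities below $2k$. Theorem 4 gives an unbounded gap for translations into first-order logic.

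The theorem of Lifschitz and Razborov (2006) allows formulas of any depth, but it is conditional and excludes new atoms. Hecher (2022) bounds the increase in treewidth caused by translations, assuming the Exponential Time Hypothesis. Emdin, Kulikov, Mihajlin, and Slezkin (2022) prove a tradeoff between clauses and new atoms for parity.

The case $k=1$ of Theorem 1(b) concerns monadic NP. That connectivity lies outside this class was proved by Fagin (1975), and with a built-in order by Schwentick (1996). These results already rule out unary auxiliary predicates for unary programs in those settings, but they do not extend to arbitrary built-in relations or to $k\ge2$. Ajtai (1983) covers both, using the parity of a $(k+1)$-ary relation. Arguments based on parity, however, lose a polylogarithmic factor that grows with the depth, whereas the entire gap in our problem is one logarithm. Certificate bounds for connectivity in distributed and communication models (Göös & Suomela, 2016; Z. Zhang, 2026) restrict access to the input, and so do not apply to translations.

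Several ideas in our proofs come from elsewhere. The use of maximal families of disjoint terms is due to Furst, Saxe, and Sipser (1984). Simplifying many formulas at once, after fixing a common set of exceptional variables, follows the multi-switching lemmas of Impagliazzo, Matthews, and Paturi (2012) and Håstad (2014). Replacing a variable by a pointer into an array is the indexing construction used by Raz and McKenzie (1999). Lemma 1 was suggested by the reuse of write-once memory (Rivest & Shamir, 1982), where decoding need not be monotone. The proof of Theorem 3 uses paths with backward edges, as Ajtai and Fagin (1990) do, and the critical clauses of Paturi, Pudlák, and Zane (1999).

## 8. Conclusion

Replacing the loop formulas of a nondisjunctive program with quantifiers by one first-order sentence costs, in the worst case, exactly one additional argument in the auxiliary predicates. For ground programs with nested bodies and targets of bounded depth, it costs $\Theta(\log n)$ bits per intensional atom. Level rankings attain both bounds.

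For normal programs without quantifiers or nested bodies, we have proved only the clausal bound of Theorem 3. Whether Theorem 1(b) holds for some such program remains open. For $k=1$ it would follow from the conjecture of Fagin, Stockmeyer, and Vardi (1995) that connectivity is outside monadic NP with arbitrary built-in relations.

## Appendix A. Proofs

### A.1 Proof of Proposition 1

A *term* is a conjunction of tests on distinct variables. A *$t$-DNF* is a disjunction of terms with at most $t$ tests each, so a 0-DNF is a constant. A decision tree branches on the full value of the variable that it queries. A function is *$(s,t)$-simple* if it is computed by a decision tree of depth at most $s$ with $t$-DNFs at the leaves. Fixing variables preserves this property.

Given a set $V$ of variables and a positive integer $B$, let $V[B]$ contain, for each $v\in V$,

- a *pointer* $a_v$ with range $[B]$, and
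- *cells* $z_{v,1},\dots,z_{v,B}$ with the same range as $v$.

An assignment $\rho$ to $V[B]$ *selects* the cells $z_{v,\rho(a_v)}$. For an assignment $y$ to $V$, obtain $\rho[y]$ from $\rho$ by overwriting the selected cell of each $v$ with $y(v)$. Put $F^\rho(y)=F(\rho[y])$. If $\rho$ and $y$ are independent and uniform, then $\rho[y]$ is uniform.

**Lemma 2** *Fix $t,\ell\ge1$, and let $B$ be sufficiently large in terms of $t,\ell$. Suppose that each variable of $V$ has at most $A$ values, where $A^t\le B^{1/10}$. Let $\mathcal F$ be a set of at most $B^{\ell/5}$ $t$-DNFs over $V[B]$. There are sets $X(\rho)\subseteq V$ such that*

*(a) for each $\rho$ and $F\in\mathcal F$, fixing the variables of $X(\rho)$ in any way makes $F^\rho$ an $(\ell,t-1)$-simple function;*

*(b) $\Pr[\,|X(\rho)|\ge T\,]\le B^{-T/2}$ for every $T>0$.*

**Proof.** Put $M=\lceil B^{1/5}\rceil$. We may assume that $tM\le B^{1/4}$. Call a term *pure* if it has exactly $t$ tests, all on cells. Only pure terms can retain $t$ tests in $F^\rho$.

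For $F\in\mathcal F$ and a set $R$ of cells, scan the pure terms of $F$ in a fixed order. Keep a term if its cells avoid $R$ and the terms already kept, and stop if $M$ terms have been kept. Let $D(F,R)$ be the resulting family and $H(F,R)$ its set of cells. Neither depends on $\rho$. We say that $F$ is *bad for $R$* under $\rho$ if

1. $|D(F,R)|=M$ and every term of $D(F,R)$ satisfied by $\rho$ contains a selected cell, or
2. $H(F,R)$ contains at least $\ell$ selected cells.

Start with $R=\emptyset$. While some $F$ is bad for $R$, take the first such $F$ and add $H(F,R)$ to $R$. Each round enlarges $R$, so the process stops. Let $X(\rho)$ be the set of variables whose selected cells belong to the final $R$.

*Part (a).* No $F$ is bad for the final $R$. If $|D(F,R)|=M$, then $\rho$ satisfies a term without selected cells, and $F^\rho$ is identically true.

Otherwise $D(F,R)$ is maximal, so every pure term has a cell in $R\cup H(F,R)$. Fix $X(\rho)$, and query the fewer than $\ell$ variables whose selected cells lie in $H(F,R)$. All cells of $R\cup H(F,R)$ now have constant values, so every remaining term has at most $t-1$ tests.

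*Part (b).* Put $\theta=B^{-1/2}$. For fixed $F$ and $R$, badness depends only on the values of the cells of $H=H(F,R)$ and on the set $U$ of selected cells in $H$. Define

$$b(F,R)=\sum_{U\subseteq H}\theta^{|U|}\Pr[\text{condition 1 or 2 holds with selected set }U],$$

where the probability is over the values of the cells. Condition 2 contributes at most

$$\sum_{u\ge\ell}(tM\theta)^u\le2B^{-\ell/4}.$$

The contribution of condition 1 is zero unless there are $M$ terms, in which case it factors over these disjoint terms. A term $\tau$ is satisfied with probability $p_\tau\ge A^{-t}$, and it must either be false or meet $U$. Its factor is therefore

$$(1-p_\tau)+\big((1+\theta)^t-1\big)\le1+2t\theta-A^{-t}.$$

The product of the factors is at most $\exp(2tM\theta-MA^{-t})\le\exp(2-B^{1/10})$. For large $B$ we conclude that

$$b(F,R)\le3B^{-\ell/4}\le\tfrac12B^{-\ell/5}. \tag{6}$$

A sequence $F_1,\dots,F_j$ of formulas determines sets $R_0=\emptyset$, $H_i=H(F_i,R_{i-1})$ and $R_i=R_{i-1}\cup H_i$, without reference to $\rho$. The sets $H_i$ are disjoint, so their values are independent of each other and of the pointers.

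Given sets $U_i\subseteq H_i$, the probability that $U_i$ is the set of selected cells of $H_i$ for every $i$ is at most $B^{-\sum_i|U_i|}$. Indeed, two cells with the same pointer cannot both be selected, and distinct pointers are independent. If the process chooses exactly $F_1,\dots,F_j$, then $|X(\rho)|=\sum_i|U_i|$. Summing over all sequences and using (6), we get

$$\mathbb E\Big[B^{|X(\rho)|/2}\,\mathbf 1_{X(\rho)\ne\emptyset}\Big]\le\sum_{j\ge1}\ \sum_{F_1,\dots,F_j}\ \prod_{i=1}^j b(F_i,R_{i-1})\le\sum_{j\ge1}2^{-j}=1.$$

Markov's inequality gives (b). □

For a chain $g$ with variables $V$, let $g[B]$ be the chain on $V[B]$ that reads $a_v$ and then the selected cell whenever $g$ would read $v$. Formally, it starts at $a_{v_1}$ and moves from $a_v$ with value $i$ to $z_{v,i}$. From $z_{v,i}$ with value $\alpha$ it moves to the pointer of $\mathit{next}(v,\alpha)$, or to $\mathit{next}(v,\alpha)$ itself if that is an output. Its length is twice that of $g$, and

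$$g[B](\rho[y])=g(y). \tag{7}$$

Call a chain *balanced* if it returns 1 with probability $1/2$. By (7), $g[B]$ is balanced if $g$ is. A *$(d,s,t)$-circuit* is a circuit of depth at most $d$ whose inputs are $(s,t)$-simple functions. Each such input counts as one toward the size.

**Lemma 3** *For all integers $d,s,t\ge0$, $c\ge1$ and every real $\gamma\in(0,1]$, there are $h$, $w_0$ and $\varepsilon>0$ with the following property. For each integer $w\ge w_0$ there is a balanced chain $g$ of length $h$ and word size $\gamma w$ such that, for all $m\ge w_0$, every $(d,s,t)$-circuit of size at most $2^{cw}$ that implies $g^m$ accepts with probability at most $2^{-\varepsilon mw}$.*

**Proof.** We use induction on $(d,t)$ in lexicographic order, for all $s,c,\gamma$ simultaneously.

*Case 1: $d=t=0$.* Let $g$ read one bit and return it. The circuit is a decision tree of depth at most $s$. If $m>s$, every branch leaves some bit unread, so the tree can imply $g^m$ only by never accepting.

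*Case 2: $d>0$ and $t=0$.* Every input, as well as its negation, is an $s$-DNF. Hence every gate of depth one computes an $s$-DNF or the negation of one. The circuit is thus equivalent to a $(d-1,0,s)$-circuit of no greater size, and the induction hypothesis applies.

*Case 3: $t>0$.* Put

$$\ell=\lceil10(c+s)/\gamma\rceil,\qquad\gamma'=\gamma/(20t),\qquad B=\lceil2^{\gamma w/2}\rceil.$$

Apply the induction hypothesis to $d,s+\ell,t-1,c,\gamma'$, obtaining $h',w_0',\varepsilon'$ and a chain $f$. Let $g=f[B]$. This chain is balanced and has length $2h'$. It has at most $(B+1)2^{\gamma'w}$ variables, so it has word size $\gamma w$ for large $w$. We take $w_0\ge2w_0'$ and sufficiently large.

Let $C$ be a $(d,s,t)$-circuit of size at most $2^{cw}$ that implies $g^m$. Let $\mathcal F$ be the set of DNFs at the leaves of its inputs. Then

$$|\mathcal F|\le2^{(c+s)w}\le B^{\ell/5}.$$

Also $A=2^{\gamma'w}$ satisfies $A^t\le B^{1/10}$. So Lemma 2 applies, with $V$ the set of variables of $f^m$.

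Except with probability $B^{-m/4}$, we have $|X(\rho)|<m/2$. Fix such a $\rho$, and choose $m'=\lceil m/2\rceil$ copies of $f$ that contain no variable of $X(\rho)$. Fix $y$ arbitrarily on the other copies. By Lemma 2(a), $C^\rho$ becomes a $(d,s+\ell,t-1)$-circuit of the same size. By (7), it implies the conjunction of the remaining $m'$ copies. It therefore accepts with probability at most $2^{-\varepsilon'm'w}$.

Since $\rho[y]$ is uniform, averaging gives

$$\Pr[C=1]\le2^{-\gamma mw/8}+2^{-\varepsilon'mw/2}\le2^{-\varepsilon mw}$$

for $\varepsilon=\min(\gamma/16,\varepsilon'/4)$ and large $w_0$. □

**Proof of Proposition 1.** Apply Lemma 3 with $s=1$, $t=0$ and $\gamma=1$, and call the resulting constant $\varepsilon_1$. Consider a verifier with $b$ witness bits. Each setting of these bits gives a $(d,1,0)$-circuit that implies $g^m$, and together these circuits accept every assignment satisfying $g^m$. Since $g$ is balanced,

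$$2^{-m}\le2^b\,2^{-\varepsilon_1mw}.$$

Thus $b\ge\varepsilon_1mw/2$ whenever $w\ge2/\varepsilon_1$. □

### A.2 Proof of Theorem 3

An *order* is a bijection $\pi:[n]\to[n]$ with $\pi(1)=1$. We call $\pi(v)$ the *position* of vertex $v$. The graph $G_\pi$ has an edge from $u$ to $v\ne u$ iff $\pi(v)\le\pi(u)+1$. It consists of a Hamiltonian path and all backward edges. A set of clauses over the atoms $e_{uv}$ is *sound* if it accepts only graphs in which all vertices are reachable from 1.

**Lemma 4** *Fix positive integers $c$ and $a$. For sufficiently large $n$, a sound set $F$ of at most $n^c$ clauses accepts $G_\pi$ for at most $2\cdot n!\,2^{-an}$ orders $\pi$.*

**Proof.** Put $K=8c$. Consider an order $\pi$ and a *cut* $i\in[n-1]$. Obtain $G_{\pi,i}$ from $G_\pi$ by deleting the edge from position $i$ to position $i+1$. The later positions become unreachable, so we can choose a clause $C_i\in F$ that is false in $G_{\pi,i}$.

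Call a literal on $e_{uv}$ *short* if $|\pi(u)-\pi(v)|\le\sqrt n$. Let $T_i$ be the set of vertices occurring in short literals of $C_i$. Start with $R=\emptyset$, and add some $T_i$ with $|T_i\setminus R|>K$ to $R$ for as long as one exists. At most $|R|/K$ clauses are used in this process. At the end, every set $Y_i=T_i\setminus R$ has at most $K$ elements. We count the accepted orders in two cases.

*Case 1: $|R|\ge n/\sqrt{\log n}$.* The short literals of the clauses used form a graph on $R$ without isolated vertices. Two-color a spanning forest of this graph, and let $X$ be the larger color class. Then $|X|\ge|R|/2$, and each $x\in X$ shares a short literal with a vertex outside $X$.

Suppose that we are given the clauses used, the set $X$, and the positions of the vertices outside $X$. A positive literal $e_{uv}$ in one of these clauses implies $\pi(v)\ge\pi(u)+1$, and a negative one implies $\pi(v)\le\pi(u)+1$. So each literal joining $x\in X$ to a vertex outside $X$ gives a known upper or lower bound on $\pi(x)$. At least one of these bounds is within $\sqrt n+1$ of $\pi(x)$. Hence $\pi(x)$ is that close to the greatest lower bound or to the least upper bound, which leaves at most $3\sqrt n$ possibilities.

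The number of orders with $|R|=r$ is therefore at most

$$(n^c+1)^{r/K}\sum_{X:\,|X|\ge r/2}n^{n-|X|}(3\sqrt n)^{|X|}\ \le\ 12^n\,n^{n-r/8}.$$

Summing over $r\ge n/\sqrt{\log n}$ and using $n^n\le e^nn!$, we get at most $n!\,2^{-an}$ orders for large $n$.

*Case 2: $|R|<n/\sqrt{\log n}$.* Define constants by $b_0=1$ and, for $0\le j\le K$,

$$\eta_j=\frac1{4(K+1)^2b_j},\qquad b_{j+1}=b_j+L_j,$$

where the integer $L_j$ is chosen so that $(\eta_jL_j/(2e))^{\eta_j}\ge2^{a+2}$.

For each cut $i$, one of the $K+1$ position intervals $(i+b_j,i+b_{j+1}]$ contains no vertex of $Y_i$. Choose $j$ that works for at least $(n-1)/(K+1)$ cuts, and write $b,b',L,\eta$ for $b_j,b_{j+1},L_j,\eta_j$. From these cuts, discard those for which $i+b'>n$ or $(i,i+b']$ contains a vertex of $R$. Only $o(n)$ cuts are discarded.

Let the *segment* $Q_i$ consist of the vertices at positions $(i,i+b]$. Say that distinct remaining cuts $i,i'$ *conflict* if $Q_i$ meets $Q_{i'}\cup Y_{i'}$, or vice versa. Each vertex lies in at most $b$ segments, so the conflict graph has average degree at most $2(K+1)b$. By Turán's theorem, for large $n$ there is a set $J$ of at least $\eta n$ cuts without conflicts. Assign the label $(j,J)$ to $\pi$.

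Divide $[n]$ into $\lceil n/L\rceil$ consecutive intervals of length at most $L$. Let $\mathcal G$ be the group of permutations of positions that rearrange the segments $(i,i+b]$, $i\in J$, among cuts lying in the same interval. These permutations preserve the internal order of each segment and fix all other positions. The group depends only on the label, and it acts freely on orders. By the inequality $q!\ge(q/e)^q$ and convexity,

$$|\mathcal G|\ge\Big(\frac{|J|}{e\lceil n/L\rceil}\Big)^{|J|}\ge\Big(\frac{\eta L}{2e}\Big)^{\eta n}\ge2^{(a+2)n}. \tag{8}$$

We claim that $F$ rejects $G_{\pi'}$ for every order $\pi'\ne\pi$ in the orbit of $\pi$. In passing from $\pi$ to $\pi'$, every vertex moves by less than $L$, and some segment $Q_i$ with $i\in J$ moves to the right. Its new positions lie in $[i+2,i+b'-1]$.

The vertices of $T_i\setminus Q_i$ do not move. Those in $R$ avoid all chosen segments, and those in $Y_i$ avoid the other chosen segments because there are no conflicts. Moreover, their positions are at most $i$ or greater than $i+b'$.

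We check that each literal of $C_i$ has the same value in $G_{\pi'}$ as in $G_{\pi,i}$.

- If the literal is not short, its endpoints keep their relative order and remain at distance at least two.
- If it is short, and both endpoints or neither lie in $Q_i$, then the difference of their positions is unchanged and the literal does not concern the deleted edge.
- If it is short, with one endpoint in $Q_i$ and the other at a position at most $i$, then both graphs contain only the backward edge between these vertices. For $G_{\pi,i}$, this uses the deletion of the edge across cut $i$.
- If it is short, with one endpoint in $Q_i$ and the other at a position greater than $i+b'$, then again both graphs contain only the backward edge.

So $C_i$ is false in $G_{\pi'}$, which proves the claim.

Each orbit therefore contains at most one accepted order with the given label. There are at most $(K+1)2^n$ labels. By (8), Case 2 accounts for at most $n!\,2^{-an}$ accepted orders when $n$ is large. □

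**Proof of Theorem 3.** Consider a clausal translation with at most $n^c$ clauses and $b$ new atoms. Set all atoms $r_v$ to true. The resulting model of $\mathit{Reach}_n$ is stable iff all vertices are reachable from 1. Hence each setting of the new atoms leaves a sound set of clauses, and these sets together accept all $(n-1)!$ graphs $G_\pi$. By Lemma 4,

$$b\ge an-\log(2n)$$

for every fixed $a$ and all sufficiently large $n$. □
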